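\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mand}{\quad\text{and}\quad}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}

\title[The Benjamin-Ono limit of Calogero-Moser lattices]{A short proof of the Benjamin-Ono approximation for Calogero-Moser lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Wright's theorem that long waves in the infinite Calogero-Moser lattice follow solutions of the Benjamin-Ono equation. One midpoint-rule estimate accounts for all of the interaction forces, and the range of exponents grows to $5/4<\al<3$.
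\end{abstract}

\maketitle

\section{Introduction}

Particles on a line, at positions $x_j(t)$ increasing with $j\in\Z$, which repel one another through the pair potential $|x|^{-\al}$ obey the generalized Calogero-Moser system
\begin{equation}\label{CM}
\ddot x_j=-\al\sum_{m\ge1}\left[\frac1{(x_{j+m}-x_j)^{\al+1}}-\frac1{(x_j-x_{j-m})^{\al+1}}\right].
\end{equation}
For $1<\al<3$, Ingimarson \& Pego \cite{IP} found by a formal expansion that its small long waves are governed by the generalized Benjamin-Ono equation
\begin{equation}\label{BO}
\kappa_1u_\tau+\kappa_2uu_X+\kappa_3H|D|^\al u=0.
\end{equation}
The operators $H$ and $|D|^\al$ are the Fourier multipliers with symbols $-i\sgn k$ and $|k|^\al$. With $\zeta_\al:=\sum_{m\ge1}m^{-\al}$ and $\sinc s:=(\sin s)/s$, the speed of sound and the coefficients are
\begin{equation}\label{constants}
\begin{gathered}
c_\al:=\sqrt{\al(\al+1)\zeta_\al},\qquad \kappa_1:=2c_\al,\qquad \kappa_2:=\al(\al+1)(\al+2)\zeta_\al,\\
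\kappa_3:=\al(\al+1)\int_0^\infty\frac{1-\sinc^2(s/2)}{s^\al}\,ds.
\end{gathered}
\end{equation}
Their approximate solution is
\begin{equation}\label{ansatz}
\tilde x_j(t):=j+\ep^{\al-2}v(\ep(j-c_\al t),\ep^\al t),\qquad\text{where } v_X=-u,
\end{equation}
and inserting it in \eqref{CM} leaves the residual
\begin{equation}\label{residual}
R_j(t):=\ddot{\tilde x}_j+\al\sum_{m\ge1}\left[\frac1{(\tilde x_{j+m}-\tilde x_j)^{\al+1}}-\frac1{(\tilde x_j-\tilde x_{j-m})^{\al+1}}\right].
\end{equation}

Wright \cite{W} proved that true solutions stay near this approximation for times of order $\ep^{-\al}$. The purpose of this note is to simplify his proof. We write
$$
r_j:=x_{j+1}-x_j-1\mand p_j:=\dot x_j,
$$
and by a solution of \eqref{CM} we mean one for which every $r_j>-1$ and $(r,p)$ is a $C^1$ curve in $\ell^2\times\ell^2$.

\begin{theorem}\label{main}
Let $\al\in(5/4,3)$ and $\gamma_\al:=\min\{2\al-5/2,\,3/2\}$. Let $u$ solve \eqref{BO} for $|\tau|\le\tau_0$, with $\sup_{|\tau|\le\tau_0}\|u(\cdot,\tau)\|_{H^6}<\infty$. For every $C_1>0$ there are $C_2,\ep_*>0$ with the following property. Let $\ep\in(0,\ep_*]$ and define $\mu$ and $\nu$ by
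\begin{align*}
r_j(t)&=-\ep^{\al-1}u(\ep(j-c_\al t),\ep^\al t)+\mu_j(t),\\
p_j(t)&=c_\al\ep^{\al-1}u(\ep(j-c_\al t),\ep^\al t)+\nu_j(t).
\end{align*}
If the initial data satisfy $\|\mu(0)\|_{\ell^2}\le C_1\ep^{\gamma_\al}$ and $\|\nu(0)\|_{\ell^2}\le C_1\ep^{\gamma_\al}$, then \eqref{CM} has a unique solution with these data for $|t|\le\tau_0/\ep^\al$, and
$$
\sup_{|t|\le\tau_0/\ep^\al}\big(\|\mu(t)\|_{\ell^2}+\|\nu(t)\|_{\ell^2}\big)\le C_2\ep^{\gamma_\al}.
$$
\end{theorem}

\begin{remark}
Theorem 1 of \cite{W} has the same regularity, time scale and rate. It is stated for $\al\in(\al_*,3)$, where $\al_*\in(1.45,1.5)$ arises from the condition $2\zeta_{\al+1}>\zeta_\al$, so it is contained in Theorem \ref{main}. The threshold $5/4$ cannot be lowered without changing the hypothesis on the data. Indeed, if $\al\le5/4$ then $\gamma_\al\le0$, and with $C_1=2$ that hypothesis allows $x_1(0)=x_0(0)$ for all small $\ep$.
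\end{remark}

\begin{remark}
Like \cite{W}, we combine a residual estimate with an energy estimate. The main saving is in the first. In \cite{W} the force is split into a linear part, a quadratic part and a remainder. Each has its own argument, and the linear part needs a Riemann sum estimate which distinguishes $\al<2$, $\al=2$ and $\al>2$. We observe instead that the terms of every degree have the form $\sum_m m^{-\al}Q(\ep m)$, where $Q$ is an \emph{even} $H^1$-valued function with bounded second derivative. The midpoint rule then treats all of them at once, with no cases (Lemma \ref{midpoint}).

In the energy estimate we use that each interaction contributes a nonnegative amount, so that nearest neighbors alone give coercivity. This removes the condition on $\zeta$. Existence of the solution comes out of the same argument.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The averages $A_h$ and the Fourier computation which identifies $\kappa_3$ are from \cite{IP}, as is the insight that the dispersion comes from a Riemann sum. The energy functional is the one used in \cite{W}, following Schneider \& Wayne \cite{SW}. It is a relative entropy in the sense of Dafermos \cite{D} and DiPerna \cite{DP}; see \cite{DST} for its use on a lattice. Lemma \ref{midpoint} is a low-order, vector-valued version of Navot's extension of the Euler-Maclaurin formula \cite{N}, and expansions of this kind were developed for long-range lattice sums by Buchheit \& Ke{\ss}ler \cite{BK}. The sampling inequality \eqref{sample} appears in \cite{GMWZ}. Whatever we need from these sources is proved below.
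\end{remark}

\begin{remark}
Later work on \eqref{CM} includes constructions of solitary waves \cite{AW,HMM,IP2}. We are not aware of a proof of the approximation theorem other than the one in \cite{W}. Our comparisons refer to the arXiv version of that paper.
\end{remark}

Section \ref{res section} bounds the residual. Section \ref{gen section} shows that an approximate solution with small residual has true solutions nearby, and Section \ref{main section} deduces Theorem \ref{main}.

\section{The residual estimate}\label{res section}

In this section $1<\al<3$, $0<\ep\le1$ and $u$ is as in Theorem \ref{main}. Constants $C$ do not depend on $\ep$ or on time. We abbreviate
$$
\delta:=\ep^{\al-1},\qquad\text{so that}\qquad \ep^\al=\ep\delta\mand \ep^{\gamma_\al}=\ep^{-1/2}\max\{\delta^2,\ep^2\}.
$$

Equation \eqref{BO} is the conservation law
$$
u_\tau+w_X=0,\qquad w:=\frac1{\kappa_1}\Big(\frac{\kappa_2}2u^2-\kappa_3|D|^{\al-1}u\Big).
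$$
It bounds $u_\tau$ in $H^3$. By interpolation, $u$ is then continuous in $\tau$ with values in $H^s$ for each $s<6$. Using the equation again, together with $\al<3$, we find that on $[-\tau_0,\tau_0]$
\begin{equation}\label{reg}
u\in C(H^5)\cap C^1(H^3)\mand w\in C(H^3)\cap C^1(H^1).
\end{equation}
The relation $v_X=-u$ determines $v$ up to a function of $\tau$. We choose
$$
v(X,\tau):=\int_0^\tau w(0,\sigma)\,d\sigma-\int_0^Xu(Y,\tau)\,dY,\qquad\text{so that}\qquad v_\tau=w.
$$

\begin{proposition}\label{res prop}
For all sufficiently small $\ep$,
$$
\sup_{|t|\le\tau_0/\ep^\al}\|R(t)\|_{\ell^2}\le C\ep^{\al+\gamma_\al}.
$$
\end{proposition}

The proof rests on the following quadrature formula.

\begin{lemma}\label{midpoint}
Let $Q$ be an even $C^2$ function from $\R$ to a Banach space, with $\|Q(h)\|\le K$ and $\|Q''(h)\|\le K$ for all $h$. Then
$$
I(Q):=\int_0^\infty\frac{Q(h)-Q(0)}{h^\al}\,dh
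$$
satisfies $\|I(Q)\|\le CK$, and
\begin{equation}\label{quad}
\Big\|\sum_{m\ge1}\frac{Q(\ep m)}{m^\al}-\zeta_\al Q(0)-\delta I(Q)\Big\|\le CK\ep^2.
\end{equation}
Here $C$ depends only on $\al$.
\end{lemma}

\begin{proof}
Since $Q'(0)=0$, we have $\|Q(h)-Q(0)\|\le K\min\{h^2,2\}$, which bounds $I(Q)$. Put $q(s):=Q(\ep s)-Q(0)$ and $g(s):=s^{-\al}q(s)$ for $s>0$. The expression inside the norm in \eqref{quad} equals
$$
\sum_{m\ge1}g(m)-\int_0^\infty g\,ds=\sum_{m\ge1}\Big(g(m)-\int_{m-1/2}^{m+1/2}g\,ds\Big)-\int_0^{1/2}g\,ds.
$$
From $q(0)=q'(0)=0$ we get $\|q^{(l)}(s)\|\le K\ep^2s^{2-l}$ for $l=0,1,2$, and hence
$$
\|g(s)\|\le K\ep^2s^{2-\al}\mand\|g''(s)\|\le CK\ep^2s^{-\al}.
$$
The integral over $(0,1/2)$ has norm at most $CK\ep^2$ because $\al<3$. In the $m$th summand, expand $g$ about $m$ by Taylor's formula. The linear term integrates to zero, so the summand has norm at most $CK\ep^2(m-1/2)^{-\al}$. These bounds are summable because $\al>1$.
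\end{proof}

\begin{proof}[Proof of Proposition \ref{res prop}]
Functions of $(X,\tau)$ are evaluated at $X=\ep(j-c_\al t)$, $\tau=\ep^\al t$ when they are equated with lattice quantities. We write $O(\rho)$ for a function whose $H^1(\R)$ norm is at most $C\rho$ for all $|\tau|\le\tau_0$.

\medskip
{\bf Part 1: acceleration.}
The derivative $d/dt$ acts as $\ep(\delta\partial_\tau-c_\al\partial_X)$. Thus
\begin{equation}\label{velocity}
\dot{\tilde x}_j=c_\al\delta u+\delta^2w.
\end{equation}
Differentiating again, and using $w_X=-u_\tau$ and \eqref{reg},
\begin{equation}\label{acceleration}
\ddot{\tilde x}_j=\ep\delta\big[-c_\al^2u_X+\delta\kappa_1u_\tau+\delta^2w_\tau\big],\qquad w_\tau=O(1).
\end{equation}

\medskip
{\bf Part 2: forces.}
Let $A_hu:=\int_0^1u(\cdot+\theta h)\,d\theta$. Then \eqref{ansatz} gives
\begin{equation}\label{gaps}
\tilde x_{j\pm m}-\tilde x_j=\pm m\,(1-\delta A_{\pm\ep m}u).
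\end{equation}
The map $h\mapsto A_hu$ is $C^3$ from $\R$ to $H^1$, with
\begin{equation}\label{A bound}
\|\partial_h^lA_hu\|_{H^1}=\Big\|\int_0^1\theta^l\,\partial_X^lu(\cdot+\theta h)\,d\theta\Big\|_{H^1}\le\|u\|_{H^4},\qquad 0\le l\le3.
\end{equation}
For $n\ge1$ put $\Phi_n(h):=(A_hu)^n$ and
$$
Q_n(h):=\int_{-1}^1\Phi_n'(\theta h)\,d\theta,\qquad\text{so that}\qquad \Phi_n(h)-\Phi_n(-h)=hQ_n(h).
$$
The function $Q_n$ is even and $C^2$, and $Q_n(0)=2\Phi_n'(0)=nu^{n-1}u_X$. Since $H^1$ is an algebra, the product rule and \eqref{A bound} give $\|\Phi_n^{(l)}(h)\|_{H^1}\le n^lC^n$ for $l\le3$. So there is a $K$, independent of $n$, $h$ and $\tau$, such that
$$
\|Q_n(h)\|_{H^1}\le K^n\mand\|Q_n''(h)\|_{H^1}\le K^n.
$$

Take $\ep$ so small that $\delta K\le1/2$ and $\delta\sup|u|\le1/4$. Insert \eqref{gaps} in \eqref{residual} and use the binomial series $\al(1-z)^{-\al-1}=\sum_{n\ge0}\lambda_nz^n$. The resulting double series converges absolutely in $H^1$, and
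\begin{equation}\label{force}
R_j=\ddot{\tilde x}_j+\ep\sum_{n\ge1}\lambda_n\delta^nS_n,\qquad S_n:=\sum_{m\ge1}\frac{Q_n(\ep m)}{m^\al}.
\end{equation}
We have $\lambda_1=\al(\al+1)$ and $2\lambda_2=\al(\al+1)(\al+2)$. Lemma \ref{midpoint}, the definitions \eqref{constants} and the inequality $\ep^2\le\delta$ yield
$$
\lambda_1S_1=c_\al^2u_X+\delta\lambda_1I(Q_1)+O(\ep^2)\mand
\lambda_2S_2=\kappa_2uu_X+O(\delta).
$$
Also $\sum_{n\ge3}\lambda_n\delta^nS_n=O(\delta^3)$, since $\|S_n\|_{H^1}\le\zeta_\al K^n$.

It remains to identify $I(Q_1)$. The symbol of $A_h$ is $(e^{ikh}-1)/(ikh)$, so the Fourier transform of $Q_1(h)$ is $ik\sinc^2(kh/2)\hat u(k)$. By the substitution $s=|k|h$, the transform of $\lambda_1I(Q_1)$ is
$$
\lambda_1\,ik\,\hat u(k)\int_0^\infty\frac{\sinc^2(kh/2)-1}{h^\al}\,dh=-i\kappa_3\sgn(k)|k|^\al\hat u(k).
$$
That is, $\lambda_1I(Q_1)=\kappa_3H|D|^\al u$.

\medskip
{\bf Part 3: back to the lattice.}
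Substitute these expansions and \eqref{acceleration} in \eqref{force}. The terms $c_\al^2u_X$ cancel and leave
$$
R_j=\ep\delta\Big[\delta\big(\kappa_1u_\tau+\kappa_2uu_X+\kappa_3H|D|^\al u\big)+O(\delta^2+\ep^2)\Big]=\ep^\al\,O(\delta^2+\ep^2),
$$
by \eqref{BO}. Finally, if $G\in H^1$ and $J=[X,X+\ep]$, then
$G(X)^2\le\ep^{-1}\int_JG^2+2\int_J|GG'|$. Summing over adjacent intervals gives
\begin{equation}\label{sample}
\big\|\big(G(X_0+\ep j)\big)_{j\in\Z}\big\|_{\ell^2}\le C\ep^{-1/2}\|G\|_{H^1}\qquad\text{for all }X_0\in\R.
\end{equation}
Hence $\|R(t)\|_{\ell^2}\le C\ep^{\al-1/2}(\delta^2+\ep^2)\le C\ep^{\al+\gamma_\al}$.
\end{proof}

\section{A general stability theorem}\label{gen section}

Here we assume only that $\al>1$, and all constants depend on $\al$ alone.

\subsection{The first order system}
Put
$$
V(z):=(1+z)^{-\al}\mand(M_mr)_j:=\frac1m\sum_{l=0}^{m-1}r_{j+l}.
$$
The average $M_m$ has norm at most one on $\ell^2$ and on $\ell^\infty$, and $M_1$ is the identity. Since $x_{j+m}-x_j=m(1+(M_mr)_j)$, the system \eqref{CM} is equivalent to
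\begin{equation}\label{system}
\dot r_j=p_{j+1}-p_j,\qquad
\dot p_j=F(r)_j:=\sum_{m\ge1}\frac{V'((M_mr)_j)-V'((M_mr)_{j-m})}{m^{\al+1}}.
\end{equation}
We have $F(0)=0$. If the entries of $r,r'\in\ell^2$ lie in an interval on which $|V''|\le L$, then so do their averages, and
\begin{equation}\label{lip}
\|F(r)-F(r')\|_{\ell^2}\le2L\zeta_{\al+1}\|r-r'\|_{\ell^2}.
\end{equation}
So $F$ is locally Lipschitz on the open set $\{r\in\ell^2:r_j>-1\text{ for all }j\}$, and solutions of \eqref{system} are determined by their initial data.

\subsection{The energy estimate}

\begin{theorem}\label{stability}
There is a constant $C_*$ for which the following is true. Let $T>0$, and let $(\tilde r,\tilde p)\in C^1([-T,T];\ell^2\times\ell^2)$ satisfy $\dot{\tilde r}_j=\tilde p_{j+1}-\tilde p_j$ and, for some $B,\rho\ge0$,
$$
\|\tilde r\|_{\ell^\infty}\le\frac14,\qquad
\|\dot{\tilde r}\|_{\ell^\infty}\le\frac BT,\qquad
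\|\dot{\tilde p}-F(\tilde r)\|_{\ell^2}\le\frac\rho T
$$
on $[-T,T]$. Assume that $C_*e^{C_*B}\rho\le1/4$. Then for any initial data with
$$
\|r(0)-\tilde r(0)\|_{\ell^2}+\|p(0)-\tilde p(0)\|_{\ell^2}\le\rho,
$$
the solution of \eqref{system} exists on $[-T,T]$, where it satisfies
\begin{equation}\label{stable}
\|r(t)-\tilde r(t)\|_{\ell^2}+\|p(t)-\tilde p(t)\|_{\ell^2}\le C_*e^{C_*B}\rho.
\end{equation}
\end{theorem}

\begin{proof}
We start with the standard device of cutting off the nonlinearity. Change $V$ outside $[-1/2,1/2]$ so that it is smooth on $\R$, with $C^{-1}\le V''\le C$ and $|V'''|\le C$. This does not alter $R:=\dot{\tilde p}-F(\tilde r)$. By \eqref{lip} the modified system is globally Lipschitz, so its solution $(r,p)$ exists for all time. It suffices to prove \eqref{stable} for this solution: then $\|r\|_{\ell^\infty}\le1/2$ on $[-T,T]$, and so $(r,p)$ also solves the original system.

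Let $W(a,b):=V(b+a)-V(b)-V'(b)a$. By Taylor's theorem,
\begin{equation}\label{W}
C^{-1}a^2\le W\le Ca^2,\qquad|\partial_aW|\le C|a|,\qquad|\partial_bW|\le Ca^2.
\end{equation}
Put $\eta:=r-\tilde r$, $\xi:=p-\tilde p$ and
$$
\E:=\frac12\|\xi\|_{\ell^2}^2+\sum_{m\ge1}\frac1{m^\al}\sum_{j\in\Z}W\big((M_m\eta)_j,(M_m\tilde r)_j\big).
$$
All terms are nonnegative. Keeping only $m=1$ for the lower bound, and using $\|M_m\eta\|_{\ell^2}\le\|\eta\|_{\ell^2}$ for the upper bound, we get
\begin{equation}\label{equiv}
C^{-1}\big(\|\eta\|_{\ell^2}^2+\|\xi\|_{\ell^2}^2\big)\le\E\le C\big(\|\eta\|_{\ell^2}^2+\|\xi\|_{\ell^2}^2\big).
\end{equation}

The value of $\partial_aW$ in the $(m,j)$ term is $f_{m,j}:=V'((M_mr)_j)-V'((M_m\tilde r)_j)$, and the errors obey
$$
(M_m\dot\eta)_j=\frac{\xi_{j+m}-\xi_j}m\mand
\dot\xi_j=\sum_{m\ge1}\frac{f_{m,j}-f_{m,j-m}}{m^{\al+1}}-R_j.
$$
Therefore
\begin{align*}
\dot\E={}&\sum_{m\ge1}\frac1{m^{\al+1}}\sum_{j\in\Z}\big(f_{m,j}\,\xi_{j+m}-f_{m,j-m}\,\xi_j\big)-\sum_{j\in\Z}R_j\xi_j\\
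&+\sum_{m\ge1}\frac1{m^\al}\sum_{j\in\Z}\partial_bW\big((M_m\eta)_j,(M_m\tilde r)_j\big)\,(M_m\dot{\tilde r})_j.
\end{align*}
By \eqref{W} and Cauchy-Schwarz these series converge absolutely and uniformly on $[-T,T]$, which justifies the termwise differentiation. The first one vanishes, as a shift of $j$ shows. Using \eqref{W} on the last one, and then \eqref{equiv}, we arrive at
$$
T|\dot\E|\le\rho\|\xi\|_{\ell^2}+CB\|\eta\|_{\ell^2}^2\le\rho^2+(1+CB)\E.
$$
Gr\"onwall's inequality gives $\E(t)\le e^{1+CB}(\E(0)+\rho^2)$ for $|t|\le T$. Together with \eqref{equiv}, this is \eqref{stable}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main section}

We apply Theorem \ref{stability} with $T:=\tau_0/\ep^\al$ to the relative displacements and velocities of $\tilde x$. By \eqref{gaps} and \eqref{velocity} these are
$$
\tilde r_j:=\tilde x_{j+1}-\tilde x_j-1=-\delta A_\ep u\mand
\tilde p_j:=\dot{\tilde x}_j=c_\al\delta u+\delta^2w.
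$$
They are $C^1$ curves in $\ell^2$ by \eqref{reg} and \eqref{sample}. By construction $\dot{\tilde r}_j=\tilde p_{j+1}-\tilde p_j$, and $\dot{\tilde p}-F(\tilde r)$ is the residual \eqref{residual}. For small $\ep$ and $|t|\le T$, the mean value theorem, \eqref{reg} and Proposition \ref{res prop} give
\begin{gather*}
\|\tilde r\|_{\ell^\infty}\le\delta\sup|u|\le\frac14,\qquad
\|\dot{\tilde r}\|_{\ell^\infty}\le\ep\delta\sup|c_\al u_X+\delta w_X|\le\frac CT,\\
\|\dot{\tilde p}-F(\tilde r)\|_{\ell^2}\le\frac{C\ep^{\gamma_\al}}T.
\end{gather*}

Next we compare $(\tilde r,\tilde p)$ with the profiles in Theorem \ref{main}. Let $U_j(t):=\delta u(\ep(j-c_\al t),\ep^\al t)$, so that $\mu=r+U$ and $\nu=p-c_\al U$. From \eqref{A bound} we have $\|A_\ep u-u\|_{H^1}\le C\ep$. So \eqref{sample} shows that, for $|t|\le T$,
\begin{equation}\label{compare}
\|\tilde r+U\|_{\ell^2}+\|\tilde p-c_\al U\|_{\ell^2}\le C\ep^{-1/2}(\delta\ep+\delta^2)\le C\ep^{\gamma_\al}.
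\end{equation}
In particular, the initial data satisfy
$$
\|r(0)-\tilde r(0)\|_{\ell^2}+\|p(0)-\tilde p(0)\|_{\ell^2}\le(2C_1+C)\ep^{\gamma_\al}.
$$

We may therefore take $B=C$ and $\rho=(2C_1+C)\ep^{\gamma_\al}$ in Theorem \ref{stability}. Since $\al>5/4$ we have $\gamma_\al>0$, so the remaining hypothesis $C_*e^{C_*B}\rho\le1/4$ holds for small $\ep$. Thus the solution exists for $|t|\le T$, and it is unique by \eqref{lip}. Adding \eqref{stable} and \eqref{compare} gives
$$
\|\mu(t)\|_{\ell^2}+\|\nu(t)\|_{\ell^2}\le C_2\ep^{\gamma_\al}\qquad\text{for }|t|\le\tau_0/\ep^\al,
$$
as claimed. \qed

\end{document}
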